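\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\sav}{sav}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Splitting Planar Graphs of Girth $5$ into Two Forests\\ with Trees on at Most Four Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Axenovich, Ueckerdt, and Weiner showed that planar graphs of girth at least $6$ have $2$-colorings with small monochromatic components and that planar graphs of girth $4$ need not have them. For girth $5$ they gave an example that forces a component on $3$ vertices.
We prove that every planar graph of girth at least $5$ has a $2$-coloring in which each monochromatic component has at most $4$ vertices, and hence is a path of length at most $3$ or a claw.
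This is within one of the optimum, and it goes below the bound of $5$ given by the recent proof of the mad conjecture.
The result holds for list colorings and for correspondence colorings.
We also show that for correspondence colorings of planar graphs of girth $6$ the optimal component size is exactly $3$.
Whether the claw can be avoided remains open.
\end{abstract}

\section{Introduction}

How small can the monochromatic components be made when a planar graph of given girth is colored with two colors?
For girth at least $7$, Borodin, Kostochka, and Yancey~\cite{BKY} showed that two vertices per component suffice, which is optimal.
For girth $4$ there is no bound at all.
Axenovich, Ueckerdt, and Weiner~\cite{AUW} proved that for girth at least $6$ all components can be made paths of length at most $14$, and they singled out girth $5$ as the unresolved case.
They constructed a planar graph of girth $5$ in which every $2$-coloring has a monochromatic path on three vertices.
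They asked whether the order of the components, or the length of the monochromatic paths, can be bounded, and whether the components can be made short paths.
They also noted that three vertices might always be enough.

Both quantities are now known to be bounded.
Dvo\v{r}\'ak and Norin~\cite{DN} bounded the order of the components by a separator argument, and Glebov~\cite{Gle} obtained components that are trees of diameter at most $6$.
The strongest result we know of comes from the recent proof of the mad conjecture by Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok~\cite{GKKLP}.
They show that a graph with maximum average degree $\mad(G)<4c/(c+1)$ has a $2$-coloring whose monochromatic components have at most $c$ vertices.
Planar graphs of girth $5$ satisfy $\mad(G)<10/3$, so this gives $c=5$.
To get $c=4$ in this way one would need $\mad(G)<16/5$.

Here we obtain $c=4$ by a different method, which uses the embedding.
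It works for correspondence colorings, a notion due to Dvo\v{r}\'ak and Postle~\cite{DP}.
A \emph{cover} of a graph $G$ consists of a set $L(v)$ of two colors for each vertex $v$ and a bijection between $L(u)$ and $L(v)$ for each edge $uv$.
Two colors matched by such a bijection \emph{conflict}.
A \emph{coloring} picks $\varphi(v)\in L(v)$ for each $v$, and an edge $uv$ is \emph{bad} if $\varphi(u)$ and $\varphi(v)$ conflict.
The \emph{clusters} of $\varphi$ are the components of the spanning subgraph formed by the bad edges.
An assignment of lists of size $2$ yields a cover: on each edge, match equal colors and complete the bijection arbitrarily.
Every monochromatic component is then contained in a cluster.

\begin{theorem}\label{thm:five}
For every planar graph of girth at least $5$ and every cover, there is a coloring in which each cluster has at most $4$ vertices.
In particular, from any lists of size $2$ the graph can be colored so that each monochromatic component is a path on at most $4$ vertices or a claw $K_{1,3}$.
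\end{theorem}

One might hope for a similar gain at girth $6$, where~\cite{GKKLP} gives three vertices and where it was asked in~\cite{AUW} whether two suffice.
For covers there is no such gain.

\begin{theorem}\label{thm:six}
There are a planar graph of girth $6$ and a cover of it such that every coloring has a cluster with at least $3$ vertices.
Every planar graph of girth at least $6$, with any cover, has a coloring in which each cluster has at most $3$ vertices.
\end{theorem}

The new part of Theorem~\ref{thm:six} is the construction. The upper bound follows by the argument of~\cite{GKKLP}.

\paragraph{Organization of the paper.}
Section~\ref{sec:survey} places the results among the known bounds.
Theorem~\ref{thm:five} is proved in Section~\ref{sec:five} and Theorem~\ref{thm:six} in Section~\ref{sec:six}.
Section~\ref{sec:conclusions} discusses what is left open.

\section{Improper Colorings of Planar Graphs}\label{sec:survey}

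We use the three parameters of~\cite{AUW}.
Each is the least $k$ such that all planar graphs of girth at least $g$ have an ordinary $2$-coloring of the kind described.

\paragraph{Defective colorings.}
For $k_d(g,2)$, the monochromatic components have maximum degree at most $k$.
\v{S}krekovski~\cite{Skr} proved $k_d(5,2)\le 4$; see also Havet and Sereni~\cite{HS}.
Choi, Yu, and Zhang~\cite{CYZ} reduced the degree to $3$ in one of the two colors.

\paragraph{Fragmented colorings.}
For $k_f(g,2)$, the monochromatic components have at most $k$ vertices. Such colorings are now usually called \emph{clustered}.
Esperet and Ochem~\cite{EO} conjectured that $k_f(5,2)$ is finite, and this was confirmed in~\cite{DN}.
The bounds $k_f(5,2)\le5$ and $k_f(6,2)\le 3$ follow from~\cite{GKKLP}.
The latter had been conjectured by Borodin and Ivanova~\cite{BI}.

\paragraph{$P_k$-free colorings.}
For $k_p(g,2)$, no path on $k$ vertices is monochromatic.
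Glebov's theorem~\cite{Gle} gives $k_p(5,2)\le 8$, and~\cite{GKKLP} gives $k_p(5,2)\le 6$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & lower bound~\cite{AUW} & upper bound~\cite{GKKLP} & Theorem~\ref{thm:five}\\
\hline
$k_d(5,2)$ & $2$ & $4$ & $3$\\
$k_f(5,2)$ & $3$ & $5$ & $4$\\
$k_p(5,2)$ & $4$ & $6$ & $5$\\
\hline
\end{tabular}
\caption{Two-colorings of planar graphs of girth $5$.}
\label{tab:overview}
\end{table}

Theorem~\ref{thm:five} and the example in~\cite{AUW} determine the parameters for girth $5$ up to one; see Table~\ref{tab:overview}.

\begin{corollary}
We have $k_f(5,2)\in\{3,4\}$, $k_p(5,2)\in\{4,5\}$, and $k_d(5,2)\le 3$. The same holds for colorings from lists of size $2$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:five}}\label{sec:five}

We write $e(X)$ for the number of edges inside a vertex set $X$, and $e(x,X)$ for the number of neighbors of $x$ in $X$.
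We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$.
For an edge $xy$ and a color $\alpha\in L(x)$, let $\alpha_y$ be the color of $y$ that conflicts with $\alpha$.

\paragraph{Idea of the proof.}
We color the graph from the outside inwards.
The effect of the colored part on a remaining vertex is recorded by a \emph{load} on each of its two colors, which counts the vertices that would join its cluster.
As in Thomassen's proof of $5$-choosability~\cite{Tho}, such restrictions occur only on the outer face.
As in the potential method~\cite{BK,BKY,CY,JKMX}, they are converted into weights and controlled by one inequality for each vertex set.

The weights are chosen so that a heavy vertex can be colored without violating these inequalities.
In a minimal counterexample the outer face therefore has average weight at most about $1$, whereas Euler's formula gives it a surplus of $5$.
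One kind of vertex does not fit this scheme, namely a vertex with load $3$ on both colors.
We give such a vertex an extra unit of weight, but we allow one \emph{special} vertex with discounted weights.
Whenever the graph is split in two, one of the parts has no special vertex and may create one.
The surplus of $5$ is just large enough that the special vertex never has to be reduced.

\paragraph{Loads, weights, and the potential.}
An \emph{instance} consists of a plane graph $G=(V,E)$ of girth at least $5$, a cover, and a load $t(v,\alpha)\in\{0,1,2,3,4\}$ for each $v\in V$ and $\alpha\in L(v)$.
A vertex with a positive load is \emph{loaded}, and we require all loaded vertices to lie on the outer face.
At most one vertex is marked as \emph{special}; the others are \emph{ordinary}.

The \emph{size} of a cluster $C$ of a coloring $\varphi$ is $|C|+\sum_{v\in C}t(v,\varphi(v))$.
A coloring is \emph{good} if every cluster has size at most $4$.
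In particular, a color with load $4$ cannot be used.

A vertex whose two loads are $a\ge b$ has \emph{type} $(a,b)$. Let
\[
\begin{array}{c|ccccc}
t&0&1&2&3&4\\\hline
f(t)&0&1&2&2&3\\
g(t)&0&1&1&2&3
\end{array}
\]
An ordinary vertex $v$ of type $(a,b)$ has \emph{weight} $w(v)=f(a)+f(b)$, except that type $(3,3)$ has weight $5$.
A special vertex of type $(a,b)$ has weight $g(a)+g(b)$.
The ordinary types of weight at most $4$ are as follows.
\[
\begin{array}{c|c|c|c|c}
w=0&w=1&w=2&w=3&w=4\\\hline
(0,0)&(1,0)&(1,1),(2,0),(3,0)&(2,1),(3,1),(4,0)&(2,2),(3,2),(4,1)
\end{array}
\]
An ordinary vertex of type $(3,0)$ is called \emph{brittle}.

The \emph{potential} of a set $X\subseteq V$ is
\[
\rho(X)=5|X|-3e(X)-\sum_{v\in X}w(v).
\]
It is submodular, that is, $\rho(X\cup Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y)$.
An instance is \emph{admissible} if $\rho(X)\ge 0$ for all $X\subseteq V$.

\begin{proposition}\label{prop:main}
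Every admissible instance has a good coloring.
\end{proposition}

Let $H$ be a connected plane graph of girth at least $5$ whose outer face is bounded by a closed walk of length $\ell$.
It has $|E(H)|-|V(H)|+1$ bounded faces, each of length at least $5$. Hence $2|E(H)|\ge \ell+5(|E(H)|-|V(H)|+1)$, that is,
\begin{equation}\label{eq:euler}
5|V(H)|-3|E(H)|\ \ge\ \ell+5 .
\end{equation}
So an instance without loads is admissible, and Proposition~\ref{prop:main} implies Theorem~\ref{thm:five}.

To \emph{raise} a load $t$ by $s$ means to replace it by $\min\{t+s,4\}$.
The \emph{cost} of changing a vertex is the increase in its weight.
The next lemma is read off from the values of $f$ and $g$.

\begin{lemma}\label{lem:cost}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item\label{c:basic} Raising a load by $1,2,3,4$ costs at most $1,2,2,3$, respectively, with one exception: raising the load $0$ of a brittle vertex by $3$ costs $3$. If the brittle vertex is made special at the same time, the cost is $2$.
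\item\label{c:refund} At an ordinary vertex, raising a load $t$ by $4$ costs at most $2$ if $t\ge1$, and at most $1$ if $t\ge 2$.
\item\label{c:max} At a loaded ordinary vertex, raising a largest load by $2$ costs at most $1$.
\item\label{c:special} Making an ordinary vertex special and raising one of its loads by $2$ costs at most $1$ in total.
\end{enumerate}
\end{lemma}

\paragraph{Coloring an instance in two rounds.}
We shall split admissible instances into $G[S]$ and $G-S$ and raise some loads.
The following two facts ensure that all new loads lie on the outer face, so that the parts are again instances. We use them without further mention.
\begin{itemize}[itemsep=0pt]
\item If $x\notin S$ is loaded, then its neighbors in $S$ lie on the outer face of $G[S]$. Indeed, $x$ lies in that face.
\item If $\rho(S)\le 4$, then all neighbors of $S$ lie on the outer face of $G-S$. Indeed, each component of $G[S]$ has potential at most $4$, so by~\eqref{eq:euler} it contains a loaded vertex. Hence $S$ lies in the outer face of $G-S$.
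\end{itemize}

Let $\varphi$ be a good coloring of $G[S]$, and let $xy$ be an edge with $x\in S$ and $y\notin S$.
To \emph{send} $s$ along $xy$ means to raise the load of the color $\varphi(x)_y$ by $s$.
\emph{Unless stated otherwise, we send $4$ along every edge leaving $S$.}
The edges that we mention explicitly are processed first.

\begin{lemma}\label{lem:glue}
Suppose that we send $s_1,\dots,s_k$ along $k\ge 0$ edges that leave one cluster $C$ of $\varphi$, and $4$ along all other edges leaving $S$. If
\begin{equation}\label{eq:room}
\operatorname{size}(C)+\sum_{i=1}^k(4-s_i)\le 4,
\end{equation}
then $\varphi$ and any good coloring of the resulting instance on $G-S$ together form a good coloring of $G$.
\end{lemma}

\begin{proof}
An edge along which $4$ was sent is not bad.
If the $i$-th edge is bad, then the cluster of $G-S$ at its end has size at most $4-s_i$ with respect to the original loads.
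So $C$ grows to size at most $4$, and no other cluster of $G[S]$ grows.
\end{proof}

Let $w'$ and $\rho'$ be the weight and the potential in the new instance on $G-S$.
The \emph{saving} at a vertex $y\notin S$ is $\sav(y)=3e(y,S)-(w'(y)-w(y))$.
Sending along an edge never costs more than $3$, so $\sav(y)\ge0$.
If one of the edges at $y$ costs at most $3-j$, then $\sav(y)\ge j$.
For all $Y\subseteq V\setminus S$ we have
\begin{equation}\label{eq:rest}
\rho'(Y)=\rho(S\cup Y)-\rho(S)+\sum_{y\in Y}\sav(y).
\end{equation}

\paragraph{Structural properties of a minimal counterexample.}
From now on, $G$ is an admissible instance without a good coloring.
We choose it with the fewest vertices and, subject to that, with the largest sum of loads.
Then $G$ is connected.
No vertex has type $(4,4)$, since that type has weight $6$, and so $|V|\ge 2$.

\begin{lemma}\label{lem:gap}
We have $\rho(V)=0$, and $\rho(S)\ge 1$ whenever $\emptyset\ne S\ne V$.
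In particular, every vertex has weight at most $4$.
Every vertex whose loads are both at most $3$ has degree at least $2$.
\end{lemma}

\begin{proof}
Suppose that $\rho(S)=0$ for a nonempty proper subset $S$.
Take a good coloring of $G[S]$ and send $4$ along all edges leaving $S$.
By~\eqref{eq:rest} the instance on $G-S$ is admissible, so it has a good coloring.
Lemma~\ref{lem:glue} gives a good coloring of $G$, a contradiction.

If $\rho(V)\ge1$, raise by $1$ some load smaller than $4$ on the outer face.
The instance stays admissible and still has no good coloring, contrary to the choice of $G$.

Finally, let $x$ have degree $1$ and both loads at most $3$. Then a good coloring of $G-x$ extends to $x$ with no bad edge at $x$.
\end{proof}

Near a loaded vertex the gap is larger. This is the first of two places where the special vertex is used.

\begin{lemma}\label{lem:key}
Let $x$ be a loaded ordinary vertex and let $K\subseteq V-x$.
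\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item\label{k:one} If $K$ contains a neighbor of $x$, then $\rho(K)\ge 2$.
\item\label{k:many} If $w(x)\ge2$ and $\deg(x)\ge\rho(\{x\})$, then $\rho(K)\ge 2e(x,K)$. Equivalently, $\rho(K+x)+e(x,K)\ge\rho(\{x\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{k:one}: Suppose that $\rho(K)=1$ and that $y\in K$ is adjacent to $x$.
Let $\alpha$ be a color of $x$ with largest load, and let $\beta$ be the color of $y$ that does not conflict with $\alpha$.
We modify the instance on $G[K]$ as follows.

\smallskip
\emph{Case 1: $x$ is not brittle, or no vertex outside $K$ is special.} Raise $t(y,\beta)$ by $1$.

\emph{Case 2: $x$ is brittle and some vertex outside $K$ is special.} Make $y$ special in $G[K]$ and raise $t(y,\beta)$ by $2$.
\smallskip

In both cases the cost is at most $1$, by Lemma~\ref{lem:cost}\ref{c:basic} and~\ref{c:special}.
By Lemma~\ref{lem:gap} the modified instance is admissible, so it has a good coloring $\varphi$.

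If $\varphi(y)\ne\beta$, send $4$ along $yx$. This raises the positive load of $\alpha$, so it costs at most $2$.
If $\varphi(y)=\beta$, then with respect to the original loads the cluster of $y$ has size at most $3$ in Case~1 and at most $2$ in Case~2.
In Case~1 send $3$ along $yx$, and make $x$ special if it is brittle.
In Case~2 send $2$ along $yx$.
Again the cost is at most $2$, and~\eqref{eq:room} holds.

Thus $\sav(x)\ge1$, and $G-K$ has at most one special vertex.
Let $Y\subseteq V\setminus K$.
If $x\in Y$, then $\rho'(Y)\ge\rho(K\cup Y)\ge0$ by~\eqref{eq:rest}.
If $x\notin Y$, then $K\cup Y\ne V$, so $\rho'(Y)\ge\rho(K\cup Y)-1\ge0$.
Hence the instance on $G-K$ has a good coloring, and so does $G$, a contradiction.

\medskip
\ref{k:many}: The two inequalities are equivalent because $\rho(K+x)=\rho(K)+\rho(\{x\})-3e(x,K)$.
If $e(x,K)\le1$, the first one follows from admissibility and~\ref{k:one}.
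If $K+x=V$, the second one is the assumption on $\deg(x)$.
In the remaining case, $\rho(K+x)+e(x,K)\ge1+2\ge\rho(\{x\})$.
\end{proof}

\paragraph{Coloring a single vertex.}
Let $x$ be an ordinary vertex with $w(x)\ge 2$, and let $r=\rho(\{x\})=5-w(x)$, so that $r\in\{1,2,3\}$.
If $x$ is colored first, its neighbors must save $r$ units in total.
The next definition describes where these units may be saved.
A multiset $R$ of neighbors of $x$ is \emph{feasible} if
\[
|R\setminus K|\le\rho(K+x)\qquad\text{for all }K\subseteq V-x,
\]
where elements are counted with multiplicity.
Every subset of a feasible set is feasible.

\begin{lemma}\label{lem:feasible}
With $x$ and $r$ as above, the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item\label{f:small} For every neighbor $y$ of $x$, the set $\{y\}$ is feasible. If $y$ is loaded and ordinary, then the multiset $\{y,y\}$ is feasible.
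\item\label{f:max} Let $N'\subseteq N(x)$, and let $R$ be a maximal feasible subset of $N'$. Then there is a set $K\subseteq V-x$ with $|R\setminus K|=\rho(K+x)$ and $N'\cap K\subseteq R$.
\item\label{f:extend} If $\deg(x)\ge r$, then every feasible set with at most $r$ vertices is contained in a feasible set with exactly $r$ vertices.
\item\label{f:reduce} It is impossible to color $x$ and send along its edges, subject to~\eqref{eq:room} with $C=\{x\}$, so that for some feasible multiset $R$ with $|R|\ge r$ the saving at each vertex is at least its multiplicity in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{f:small}: If $y\notin K$, then $\rho(K+x)\ge1$ by Lemma~\ref{lem:gap}.
If in addition $y$ is loaded and ordinary, then $\rho(K+x)\ge2$ by Lemma~\ref{lem:key}\ref{k:one} applied to $y$.

\ref{f:max}: The function $h(K)=\rho(K+x)-|R\setminus K|$ is nonnegative and submodular, and $h(V-x)=0$.
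So the sets on which $h$ vanishes are closed under intersection. Let $K$ be the smallest of them.
A vertex of $N'\setminus R$ cannot be added to $R$, so it lies outside some set on which $h$ vanishes. Hence it lies outside $K$.

\ref{f:extend}: Extend the given set to a maximal feasible subset $R$ of $N(x)$, and take $K$ from~\ref{f:max}.
Then $|R|=\rho(K+x)+e(x,K)\ge r$ by Lemma~\ref{lem:key}\ref{k:many}.

\ref{f:reduce}: Otherwise~\eqref{eq:rest} gives
\[
\rho'(Y)\ge\rho(Y+x)-r+|R\cap Y|\ge|R\setminus Y|-r+|R\cap Y|\ge0
\]
for all $Y\subseteq V-x$.
Then the instance on $G-x$ has a good coloring, and Lemma~\ref{lem:glue} gives one of $G$.
\end{proof}

\paragraph{Reducible configurations.}

\begin{lemma}\label{lem:heavy}
Every ordinary vertex has weight at most $2$.
\end{lemma}

\begin{proof}
Suppose that $x$ is ordinary with $w(x)\in\{3,4\}$, so that $r\le2$.
In each of the following cases we contradict Lemma~\ref{lem:feasible}\ref{f:reduce}.

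\medskip
\emph{Case 1: $x$ has a brittle neighbor $y$.}
Both $\{y\}$ and $\{y,y\}$ are feasible.
Let $\alpha$ be the color of $x$ that conflicts with the loaded color of $y$.
If $t(x,\alpha)\le3$, color $x$ with $\alpha$ and send $4$ along all its edges.
Then $\sav(y)\ge2$ by Lemma~\ref{lem:cost}\ref{c:refund}, and we take $R=\{y,y\}$.

Otherwise $x$ has type $(4,0)$ or $(4,1)$, and we give $x$ its other color.
For type $(4,0)$ we send $1$ to $y$, which saves at least $2=r$, and take $R=\{y,y\}$.
For type $(4,1)$ we send $2$ to $y$, which saves at least $1=r$, and take $R=\{y\}$.

\medskip
\emph{Case 2: $x$ has no brittle neighbor.}
Give $x$ a color with smallest load $b$.
Each of the six types of weight $3$ or $4$ satisfies $1+b+r\le 4$.
If $\deg(x)\ge r$, take a feasible set $R$ of $r$ neighbors and send $3$ to each of them.
Then~\eqref{eq:room} holds, and each vertex of $R$ saves at least $1$.

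Otherwise $r=2$ and $x$ has a single neighbor $y$.
By Lemma~\ref{lem:gap}, $x$ has type $(4,0)$.
We send $1$ to $y$, which saves at least $2$.
The multiset $\{y,y\}$ is feasible, since $\rho(K+x)=\rho(K)+2$ whenever $y\notin K$.
\end{proof}

The next lemma is the second place where the special vertex is used.

\begin{lemma}\label{lem:brittle}
No ordinary vertex has type $(2,0)$ or $(3,0)$.
\end{lemma}

\begin{proof}
Suppose that such vertices exist. Let $x$ be any one of them, and let $\alpha$ be its color with load $0$.
Here $r=3$, and $\deg(x)\ge2$ by Lemma~\ref{lem:gap}.

Assume first that $x$ has just two neighbors $y$ and $u$.
Delete $x$, and raise the loads of $\alpha_y$ and $\alpha_u$ by $1$, at a cost of at most $1$ each.
A set $K\subseteq V-x$ containing one of the two neighbors had $\rho(K)\ge1$, and a set containing both had $\rho(K)=\rho(K+x)+3\ge 3$.
So the new instance is admissible and has a good coloring.
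If both $y$ and $u$ conflict with $\alpha$, give $x$ its other color.
Otherwise give $x$ the color $\alpha$; it then joins at most one cluster, whose original size is at most $3$.
Either way we get a good coloring of $G$.
Hence $\deg(x)\ge3$, and Lemma~\ref{lem:key}\ref{k:many} applies to $x$.

Call a neighbor $y$ an \emph{obstacle} for $x$ if $y$ is brittle and $\alpha_y$ has load $0$.
When $x$ has color $\alpha$, sending $3$ to a neighbor that is not an obstacle saves at least $1$.
By Lemma~\ref{lem:feasible}\ref{f:reduce},
\begin{equation}\label{eq:obstacle}
\text{every feasible set of three neighbors of $x$ contains an obstacle.}
\end{equation}
By Lemma~\ref{lem:feasible}\ref{f:extend}, it follows that $x$ has an obstacle.
In particular, brittle vertices exist, and each of them has an obstacle.

Among brittle vertices, being an obstacle is a symmetric relation.
If every brittle vertex had at least two obstacles, there would be a cycle of brittle vertices.
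Its vertex set would have potential at most $0$, and negative potential if the cycle had a chord.
By Lemma~\ref{lem:gap}, $G$ would be this cycle. This is impossible, since brittle vertices have degree at least $3$.
So we may choose $x$ to be a brittle vertex with exactly one obstacle $y$.

Let $R$ be a maximal feasible subset of $N(x)-y$. Then $|R|\le 2$ by~\eqref{eq:obstacle}.
Take $K$ from Lemma~\ref{lem:feasible}\ref{f:max}, and put $d=e(x,K)$.
By Lemma~\ref{lem:key}\ref{k:many},
\[
2\ \ge\ |R|\ =\ \rho(K+x)+|(N(x)-y)\cap K|\ \ge\ \rho(K+x)+d-1\ \ge\ 2 .
\]
Equality holds throughout. Therefore
\[
y\in K,\qquad |R\setminus K|=\rho(K+x)=3-d,\qquad \rho(K)=2d .
\]
In particular $d\in\{1,2,3\}$, and $d=3$ only if $K=V-x$.

\medskip
\emph{Case 1: no vertex outside $K$ is special.}
In $G[K]$, raise the load of $\alpha_y$ by $2$, and raise the load of $\alpha_u$ by $3$ for each of the other $d-1$ neighbors $u$ of $x$ in $K$.
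Each change costs at most $2$, since no such $u$ is an obstacle.
By Lemma~\ref{lem:key}\ref{k:many} this instance is admissible, so it has a good coloring $\varphi$.

With respect to the original loads, the cluster of $y$ has size at most $2$ if $\varphi(y)=\alpha_y$, and the cluster of $u$ has size $1$ if $\varphi(u)=\alpha_u$.
Let $m$ be the sum of these bounds over those neighbors of $x$ in $K$ that conflict with $\alpha$.

We define an instance on $G-K$ as follows.
Make $x$ special and set $t(x,\alpha)=m$.
If some neighbor of $x$ in $K$ does not conflict with $\alpha$, raise the other load of $x$ from $3$ to $4$.
Send $4$ along all edges leaving $K$ that do not end in $x$.
The new loads lie on the outer face, because $\rho(K)\le4$ or $G-K$ is a single vertex.
A good coloring of this instance combines with $\varphi$ to a good coloring of $G$.
Indeed, an edge leaving $K$ can be bad only if it ends in $x$ and $x$ has color $\alpha$, and then the clusters of $G[K]$ joining $x$ have total size at most $m$.

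It remains to check admissibility.
If all $d$ neighbors conflict with $\alpha$, then $m=d+1$, and $w'(x)=g(3)+g(d+1)=2+d$.
Otherwise $m=0$ for $d=1$, and $m\le d$ for $d\in\{2,3\}$; hence $w'(x)=g(4)+g(m)\le 3+(d-1)$.
In both cases $\sav(x)\ge 3d-d=\rho(K)$.
Let $Y\subseteq V\setminus K$.
If $x\in Y$, then~\eqref{eq:rest} gives $\rho'(Y)\ge\rho(K\cup Y)\ge 0$.
If $x\notin Y$, then $\rho'(Y)\ge\rho(K\cup Y)-2d\ge0$ by Lemma~\ref{lem:key}\ref{k:many}.
So the instance is admissible, a contradiction.

\medskip
\emph{Case 2: some vertex outside $K$ is special.}
Then $K$ contains no special vertex, and $S=K+x$ is not all of $V$.
Color $x$ with $\alpha$.
Send $3$ to each of its $d$ neighbors in $K$, and make $y$ special in $G[K]$.
Each of these changes costs at most $2$, so by Lemma~\ref{lem:key}\ref{k:many} the instance on $G[K]$ is admissible.
We obtain a good coloring of $G[S]$ in which the cluster of $x$ has size at most $1+d$.

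Now send $3$ from $x$ to each of the $3-d$ vertices of $R\setminus K$, and send $4$ along all other edges leaving $S$.
Condition~\eqref{eq:room} holds, and each vertex of $R\setminus K$ saves at least $1$.
For $Y\subseteq V\setminus S$, the feasibility of $R$ and~\eqref{eq:rest} give
\[
\rho'(Y)\ \ge\ \rho(S\cup Y)-\rho(S)+|R\cap Y|\ \ge\ |R\setminus(K\cup Y)|-|R\setminus K|+|R\cap Y|\ =\ 0 .
\]
So the instance on $G-S$ has a good coloring, and by Lemma~\ref{lem:glue} so does $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pair}
An ordinary vertex of type $(1,1)$ has no loaded ordinary neighbor.
\end{lemma}

\begin{proof}
Suppose that $x$ is ordinary of type $(1,1)$ and that $y$ is a loaded ordinary neighbor of $x$.
Let $\alpha$ be a color of $x$ such that $\alpha_y$ carries a largest load of $y$.
Again $r=3$ and $\deg(x)\ge 2$.

If $\deg(x)\ge3$, extend $\{y\}$ to a feasible set $\{y,u,u'\}$.
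Color $x$ with $\alpha$, send $4$ to $y$, and send $3$ to $u$ and $u'$.
Condition~\eqref{eq:room} holds.
The vertex $y$ saves at least $1$ by Lemma~\ref{lem:cost}\ref{c:refund}.
So do $u$ and $u'$, since by Lemma~\ref{lem:brittle} there are no brittle vertices.
This contradicts Lemma~\ref{lem:feasible}\ref{f:reduce}.

So $x$ has just two neighbors $y$ and $u$.
Delete $x$, and raise the loads of $\alpha_y$ and $\alpha_u$ by $2$.
This costs at most $1$ at $y$, by Lemma~\ref{lem:cost}\ref{c:max}, and at most $2$ at $u$.
A set $K\subseteq V-x$ containing one of the two neighbors had $\rho(K)\ge2$ by Lemma~\ref{lem:key}\ref{k:one}, and a set containing both had $\rho(K)=\rho(K+x)+3\ge3$.
So the new instance is admissible and has a good coloring.
If both $y$ and $u$ conflict with $\alpha$, give $x$ its other color.
Otherwise give $x$ the color $\alpha$; it then adds $2$ to the size of at most one cluster, whose original size is at most $2$.
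Either way we get a good coloring of $G$, a contradiction.
\end{proof}

\paragraph{Discharging along the outer face.}
Let $v_1,\dots,v_\ell$ be the closed walk bounding the outer face of $G$. It may visit a vertex more than once.
Give each of its $\ell$ positions the charge $-1$.
For each loaded vertex $v$, choose one position at which $v$ occurs and add $w(v)$ to the charge of that position.
Since $\rho(V)=0$, inequality~\eqref{eq:euler} shows that the total charge is
\[
\sum_{v\in V}w(v)-\ell\ =\ 5|V|-3|E|-\ell\ \ge\ 5 .
\]

By Lemmas~\ref{lem:heavy} and~\ref{lem:brittle}, every loaded ordinary vertex has type $(1,0)$ or $(1,1)$.
Its chosen position has charge $0$ or $1$, respectively.
The chosen position of the special vertex, if there is one, has charge at most $3$ by Lemma~\ref{lem:gap}.
All other positions have charge $-1$.

Let the chosen position of each ordinary vertex of type $(1,1)$ pass its unit of charge to the next position of the walk.
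By Lemma~\ref{lem:pair}, the vertex at the receiving position is unloaded or special.
No position receives more than one unit.
So now every position has charge at most $0$, except for the chosen position of the special vertex, which has charge at most $4$.
The total charge is at most $4$, a contradiction.
This proves Proposition~\ref{prop:main} and Theorem~\ref{thm:five}.
\qed

\section{Proof of Theorem~\ref{thm:six}}\label{sec:six}

\paragraph{The construction.}
Tutte~\cite{Tut} found a $3$-connected cubic plane graph with no Hamiltonian cycle.
Let $T$ be its dual, a simple triangulation on $n$ vertices, and fix an edge $ab$ of $T$.
The following lemma adapts Stein's observation~\cite{Ste} that partitions of a triangulation into two induced forests correspond to Hamiltonian cycles of the dual.

\begin{lemma}\label{lem:tutte}
Consider an ordinary $2$-coloring of $T$ in which $a$ and $b$ have different colors.
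It is impossible to assign each monochromatic edge to one of its ends so that $a$ and $b$ receive no edge and every other vertex receives at most one.
\end{lemma}

\begin{proof}
Suppose that there is such an assignment. Then there are at most $n-2$ monochromatic edges.
Each of the $2n-4$ faces contains a monochromatic edge, and each edge lies on two faces. So every face contains exactly one.
Hence the duals of the remaining edges form a $2$-factor $F$ of Tutte's graph.

Let $A$ be the monochromatic component containing $a$.
Its edges are assigned to distinct vertices of $A-a$, so $A$ is a tree.
The dual faces of the vertices of $A$, glued along the duals of the edges of $A$, form a face of $F$.
As $A$ is a tree, this face is a disk, bounded by a single cycle of $F$.
The same holds for the component containing $b$.
Both cycles contain the dual of $ab$, so they coincide, and the two disks together with this cycle cover the sphere.
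Thus $F$ is a Hamiltonian cycle, a contradiction.
\end{proof}

Let $H$ be obtained from $T-ab$ by replacing each edge $uv$ with a path $uzv$.
Every vertex gets the colors $1$ and $2$.
On $uz$ equal colors conflict, and on $zv$ different colors conflict.
If $u$ and $v$ have the same color, then exactly one of $uz$ and $zv$ is bad, whatever the color of $z$.
Let $H'$ be the same graph with the roles of the two colors of $b$ exchanged in the cover.

Take three copies of $H$ and three copies of $H'$. Identify all copies of $a$, and identify all copies of $b$.
The resulting graph is planar, because $a$ and $b$ lie on a common face of $T-ab$.
It arises from a simple graph containing triangles by subdividing every edge once, so it has girth $6$.

Suppose that it has a coloring in which every cluster has at most two vertices. Then the bad edges form a matching.
We may assume that $a$ and $b$ have different colors; otherwise exchange the names of the colors of $b$, which exchanges $H$ and $H'$.
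In one of the three copies of $H$, no bad edge is incident with $a$ or $b$.
This copy defines a $2$-coloring of $T$.
Assign each monochromatic edge $uv$ of $T$ to the end that is incident with the bad edge of the path $uzv$.
This contradicts Lemma~\ref{lem:tutte}.

\paragraph{The upper bound.}
We follow~\cite{GKKLP}, where it is shown that for every graph $G$ and every $q>\frac12\mad(G)$ there are positive numbers $c_v$ with
\[
\sum_{u\in N(v)}\frac{c_u}{c_u+c_v}<q\qquad\text{for all }v\in V(G).
\]
For a planar graph of girth at least $6$ we may take $q=3/2$.
Choose a coloring that minimizes the sum of $c_uc_v/(c_u+c_v)$ over all bad edges $uv$.
Recoloring a vertex $v$ exchanges the bad and the non-bad edges at $v$.
By minimality, the bad edges contribute at most half of the displayed sum at $v$, which is less than $3/4$.
Summing over a cluster with $k$ vertices counts each of its bad edges with total weight $1$.
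Hence $k-1<3k/4$, and so $k\le 3$.
\qed

\section{Conclusions and open questions}\label{sec:conclusions}

We have shown that every planar graph of girth $5$ splits into two forests whose trees have at most four vertices.
This does not settle the question of~\cite{AUW} whether all components can be made short paths, since the claw is still allowed.
Claws enter our proof in two ways: a vertex may leave room for three neighbors, and a vertex may accept load $3$.

It also remains open whether $k_f(5,2)$ is $3$ or $4$.
Proposition~\ref{prop:main} cannot decide this, because its bound is best possible.
Take a $5$-cycle in which all vertices have type $(1,1)$ and equal colors conflict.
This instance is admissible, and every coloring has a bad edge, and hence a cluster of size at least $4$.
It would already be interesting to know whether Theorem~\ref{thm:five} is optimal for covers, as the bound in Theorem~\ref{thm:six} is.

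Finally, it is open whether $k_f(6,2)$ is $2$ or $3$.
By Theorem~\ref{thm:six}, a proof of $k_f(6,2)=2$ cannot work for arbitrary covers.
The graph in our construction is bipartite, so such a proof would have to use the parity of cycle lengths.

\begin{thebibliography}{99}

\bibitem{AUW} M.~Axenovich, T.~Ueckerdt, and P.~Weiner.
Splitting planar graphs of girth 6 into two linear forests with short paths.
\emph{J. Graph Theory} 85 (2017), 601--618.

\bibitem{BI} O.~V. Borodin and A.~O. Ivanova.
List strong linear 2-arboricity of sparse graphs.
\emph{J. Graph Theory} 67 (2011), 83--90.

\bibitem{BK} O.~V. Borodin and A.~V. Kostochka.
Defective 2-colorings of sparse graphs.
\emph{J. Combin. Theory Ser. B} 104 (2014), 72--80.

\bibitem{BKY} O.~V. Borodin, A.~Kostochka, and M.~Yancey.
On 1-improper 2-coloring of sparse graphs.
\emph{Discrete Math.} 313 (2013), 2638--2649.

\bibitem{CYZ} I.~Choi, G.~Yu, and X.~Zhang.
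Planar graphs with girth at least 5 are $(3,4)$-colorable.
arXiv:1908.03172, 2019.

\bibitem{CY} D.~W. Cranston and M.~P. Yancey.
Vertex partitions into an independent set and a forest with each component small.
arXiv:2006.11445, 2020.

\bibitem{DN} Z.~Dvo\v{r}\'ak and S.~Norin.
Islands in minor-closed classes. I. Bounded treewidth and separators.
arXiv:1710.02727, 2017.

\bibitem{DP} Z.~Dvo\v{r}\'ak and L.~Postle.
Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8.
\emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{EO} L.~Esperet and P.~Ochem.
Islands in graphs on surfaces.
\emph{SIAM J. Discrete Math.} 30 (2016), 206--219.

\bibitem{Gle} A.~N. Glebov.
Splitting a planar graph of girth 5 into two forests with trees of small diameter.
\emph{Discrete Math.} 341 (2018).

\bibitem{GKKLP} A.~Grzesik, L.~Kopfov\'a, G.~Kucheriya, B.~Li, and M.~Prorok.
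Proof of the mad conjecture and its coloring applications.
arXiv:2610.04645, 2026.

\bibitem{HS} F.~Havet and J.-S. Sereni.
Improper choosability of graphs and maximum average degree.
\emph{J. Graph Theory} 52 (2006), 181--199.

\bibitem{JKMX} Y.~Jing, A.~Kostochka, F.~Ma, and J.~Xu.
Defective DP-colorings of sparse simple graphs.
\emph{Discrete Math.} 345 (2022), 112637.

\bibitem{Skr} R.~\v{S}krekovski.
List improper colorings of planar graphs with prescribed girth.
\emph{Discrete Math.} 214 (2000), 221--233.

\bibitem{Ste} S.~K. Stein.
$B$-sets and planar maps.
\emph{Pacific J. Math.} 37 (1971), 217--224.

\bibitem{Tho} C.~Thomassen.
Every planar graph is 5-choosable.
\emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.

\bibitem{Tut} W.~T. Tutte.
On Hamiltonian circuits.
\emph{J. London Math. Soc.} 21 (1946), 98--101.

\end{thebibliography}

\end{document}
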